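# Zero-temperature large deviations on Markov shifts without BIP and without a unique maximizing measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bissacot, Mengue and Pérez proved a large deviation principle (LDP) for the equilibrium states of $\beta f$, $\beta\to\infty$, on mixing Markov shifts with the big images and preimages (BIP) property, when $f$ has a unique maximizing measure. We prove the LDP on arbitrary transitive Markov shifts, under a non-escape condition that every coercive potential satisfies. Instead of uniqueness, we require only that the maximizing measures of largest entropy lie in one Aubry class. This requirement is necessary and sufficient for the LDP to survive vanishing perturbations. For coercive potentials of finite range it can be dropped. Two examples show that the LDP fails in general. The first answers two questions of Mengue.

## 1. Introduction

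### 1.1 Setting

Let $\Sigma$ be a one-sided, topologically transitive Markov shift on a finite or countable alphabet $S$, with shift map $\sigma$. Write $[x]_k$ for the cylinder given by the first $k$ symbols of $x$, and $[F]=\{x:x_0\in F\}$ for $F\subset S$. Cylinders are always nonempty, invariant measures are probabilities, and $\nu(\psi)=\int\psi\,d\nu$. Put
$$\operatorname{var}_k\psi=\sup_{y\in[x]_k}|\psi(x)-\psi(y)|,\qquad S_n\psi=\sum_{j<n}\psi\circ\sigma^j,\qquad W_k(\psi)=\sup_{n\ge1}\operatorname{var}_{n+k}S_n\psi .$$
A function $\psi$ is *Walters* if $W_1(\psi)<\infty$ and $W_k(\psi)\to0$. If it is also bounded above, its Gurevich pressure is
$$P(\psi)=\sup\{h(\nu)+\nu(\psi):\nu\text{ invariant},\ \nu(\psi)>-\infty\};$$
see [Sa, Da]. The supremum may be restricted to ergodic measures.

**Throughout, $f$ is Walters, $\sup f<\infty$ and $P(f)<\infty$.** Set
$$m=\sup_\nu\nu(f),\qquad \varphi=f-m,\qquad W_k=W_k(f),\qquad H=\lim_{\beta\to\infty}P(\beta\varphi).$$
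The limit exists because $P(\beta\varphi)$ is nonnegative and nonincreasing. An invariant measure is *maximizing* if $\nu(\varphi)=0$. We write $\mu_\beta$ for the equilibrium state of $\beta f$.

The *cylinder LDP* with a lower semicontinuous rate function $I$ says that
$$\lim_{\beta\to\infty}\tfrac1\beta\log\mu_\beta(C)=-\inf_C I\quad\text{for every cylinder }C.$$
The *full LDP* consists of the usual bounds for all open and all closed sets. A rate function is *good* if its sublevel sets are compact.

### 1.2 Previous results

Baraviera, Lopes and Thieullen [BLT] proved the LDP for finite alphabets and Hölder potentials with a unique maximizing measure. Bissacot, Mengue and Pérez [BMP, Theorem 1] proved the cylinder LDP when $\Sigma$ is mixing and BIP, $\operatorname{var}_1f<\infty$, and the maximizing measure is unique. They asked what happens without BIP, and expected an LDP for coercive Hölder potentials on renewal shifts.

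The strongest other results I know of are these.

* Li and Sun [LS], and Jiang, Li and Sun [JLS], prove the LDP for Hölder and Dini potentials of expanding maps of compact spaces. They assume a unique maximizing measure.
* Vargas [Va] treats transitive countable shifts. His potentials have finite range and satisfy $\sum_a e^{\sup f|_{[a]}}<\infty$, and his LDP holds along some sequence $\beta_n\to\infty$.
* Mengue [Me] proves the LDP for an explicit family with two maximizing fixed points. For general Lipschitz potentials on a finite full shift, he asks whether $\frac1\beta\log h_\beta$ converges, where $h_\beta$ is the leading eigenfunction (Question 1). He also asks whether $\frac1\beta\log\mu_\beta(C)$ converges for every cylinder (Question 2).
* Leplaideur and Mengue [LM] find the speed of convergence of the pressure when the Aubry set is a subshift of finite type, and study the selection of sub-actions.

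### 1.3 New results

A sequence of ergodic measures *escapes* if $\nu_n[a]\to0$ for every symbol $a$. We use two conditions.

* **(T1)** No escaping sequence satisfies both $\nu_n(f)\to m$ and $h(\nu_n)\to H$.
* **(T2)** No escaping sequence satisfies $\nu_n(f)\to m$.

Clearly (T2) implies (T1). Condition (T2) holds if $S$ is finite, or if $\limsup_{a\to\infty}\sup f|_{[a]}<m$. In particular it holds if $f$ is *coercive*, meaning $\sup f|_{[a]}\to-\infty$. The hypotheses of [BMP] imply that $f$ is coercive and bounded above [BMP, Lemma 4].

We use the Peierls barrier of Aubry–Mather theory (compare [CLT, CF]) and its symmetrization:
$$c_k(x,y)=\inf\{-S_n\varphi(z):n\ge k,\ z\in[x]_k,\ \sigma^nz=y\},$$
$$c=\sup_kc_k=\lim_k c_k,\qquad \delta(x,y)=c(x,y)+c(y,x).$$

Call a maximizing measure *dominant* if it has the largest entropy among maximizing measures. Let $G$ be the union of the supports of the dominant measures. The next condition says that $G$ lies in one Aubry class.

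* **(U)** $\delta$ vanishes on $G\times G$.

**Theorem A.** *Assume (T1). Then $\mu_\beta$ exists and is unique for all large $\beta$, and dominant measures exist. Fix $p\in G$ and put $I=\delta(p,\cdot)$ and $D=\sup_GI$.*

1. *The function $I:\Sigma\to[0,\infty]$ is lower semicontinuous, and every cylinder $C$ satisfies*
$$-\inf_CI-D\le\liminf_{\beta\to\infty}\tfrac1\beta\log\mu_\beta(C)\le\limsup_{\beta\to\infty}\tfrac1\beta\log\mu_\beta(C)\le-\inf_CI+2D.$$
2. *Under (U), the cylinder LDP holds with rate function $I$. Condition (U) holds whenever there is only one dominant measure.*
3. *Under (U) and (T2), the full LDP holds and $I$ is good.*

This contains [BMP, Theorem 1]; the rate functions are compared in Section 5. It also proves the LDP expected there for renewal shifts, under that paper's uniqueness assumption.

Theorem A gives more even for finite alphabets. For example, it applies to $f=-\operatorname{dist}(\cdot,K)$ for any subshift $K$ with a unique measure of maximal entropy. Such an $f$ can have many Aubry classes. Its calibrated sub-actions then do not differ by constants, which the earlier proofs require.

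**Theorem B.** *Assume (T1). The following are equivalent.*

1. *Condition (U) holds.*
2. *For every family of bounded Walters functions with $\|g_\beta\|_\infty+W_1(g_\beta)\to0$, the equilibrium states of $\beta f+g_\beta$ satisfy a cylinder LDP.*

*In that case the rate function is always $I$.*

**Theorem C.** *Assume (T2), and let $f$ depend on finitely many coordinates. For every cylinder $C$ there are $A(C)>0$ and $J(C)\ge0$ such that*
$$\mu_\beta(C)\sim A(C)e^{-\beta J(C)}\qquad(\beta\to\infty).$$
*The full LDP holds with a good rate function. No assumption on the maximizing measures is needed.*

Theorem C removes the passage to a subsequence in [Va]. It also strengthens the convergence of $\mu_\beta$ proved for countable alphabets in [Ke, BLMV]. For finite alphabets, asymptotics of this kind go back to [Br, CGU].

**Theorem D.**

1. *On the full shift on four symbols there is a Lipschitz potential, with exactly two ergodic maximizing measures, for which no cylinder LDP holds and $\frac1\beta\log h_\beta$ does not converge.*
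2. *On the renewal shift there is a bounded potential depending on two coordinates, with a unique maximizing measure and an equilibrium state for every $\beta>0$, for which no cylinder LDP holds.*

So neither (U) nor (T1) can simply be deleted from Theorem A(2), and Mengue's Questions 1 and 2 have negative answers. Non-convergence of $\mu_\beta$ itself was known [CH, CR], but it does not by itself exclude an LDP.

The main idea is to decompose $\mu_\beta$ into excursions from a neighbourhood $U$ of part of $G$. Penalizing visits to $U$ pushes the pressure below $H$ at some *fixed* inverse temperature $s$. We then write $\beta=(\beta-s)+s$. The first term gives the exponential rate, and the second makes the sum over excursions converge.

## 2. Preliminaries

We use Kac's and Abramov's formulas, and the following theorem of Buzzi and Sarig [BS], extended to Walters potentials by Daon [Da]; see also [Sa]. Let $L_\psi w(y)=\sum_{\sigma z=y}e^{\psi(z)}w(z)$.

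**Structure theorem.** *A Walters function $\psi$ with $\sup\psi<\infty$ and $P=P(\psi)<\infty$ has at most one equilibrium state $\mu$. If $\mu$ exists, it is ergodic and positive on cylinders. Moreover $\mu=e^u\rho$, where $L_\psi e^u=e^Pe^u$, $L_\psi^*\rho=e^P\rho$, and $\operatorname{var}_ku\le W_k(\psi)$ for $k\ge1$.*

The usual spectral decomposition and two-block recoding reduce this to the mixing case with finite first variation. The bound on $\operatorname{var}_ku$ holds because, on each periodic component, $e^u$ is a multiple of a limit of functions $e^{-nP}L_\psi^n1_C$; compare [BMP, Lemma 5].

Let $z=vy\in\Sigma$, where $v$ is a word of length $n\ge1$. The theorem gives
$$\mu([z]_{n+k})=\int_{[y]_k}e^{S_n\psi(vy')-nP+u(vy')-u(y')}\,d\mu(y'),\tag{1}$$
and therefore
$$\Big|\log\frac{\mu([z]_{n+k})}{\mu([y]_k)}-\big(S_n\psi(z)-nP+u(z)-u(y)\big)\Big|\le3W_k(\psi).\tag{2}$$
Keeping one term of $L_\psi^ne^u(y)$ gives
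$$u(z)-u(y)\le-S_n\psi(z)+nP.\tag{3}$$

**Lemma 1.** *Let $\psi$ be as in the structure theorem, $a\in S$ and $y\in\Sigma$. There is $K$ such that $L_\psi^n1_{[a]}(y)\le Ke^{nP(\psi)}$ for all $n\ge1$.*

*Proof.* Choose $y'\in[y]_1$ and $r\ge1$ with $\sigma^ry'\in[a]$, and let $v'=y'_0\dots y'_{r-1}$. Let $\mathcal V$ be a finite nonempty set of words $v$ of length $n$ with $vy\in[a]$. All concatenations of the blocks $vv'$, $v\in\mathcal V$, are admissible.

Choose the blocks independently, with probabilities proportional to $e^{S_n\psi(vy)}$, and average the resulting measure over $n+r$ shifts. This gives an invariant measure $\nu$ with
$$(n+r)\big(h(\nu)+\nu(\psi)\big)\ge\log\sum_{v\in\mathcal V}e^{S_n\psi(vy)}+S_r\psi(y')-2W_1(\psi).$$
The left side is at most $(n+r)P(\psi)$. Take the supremum over $\mathcal V$. ∎

The next lemma collects standard properties of the barrier, with proofs that need no compactness.

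**Lemma 2.**

* (a) *$c_k(x,y)$ is finite and depends on $x$ only through $[x]_k$. Also $\operatorname{var}_jc_k(x,\cdot)\le W_j$ for $j\ge1$.*
* (b) *$c(x,z)\le c(x,y)+c(y,z)$ and $c(x,x)\ge0$. Hence $\delta$ is nonnegative and satisfies the triangle inequality.*
* (c) *$c(x,\sigma y)\le c(x,y)-\varphi(y)$ and $c(x,y)=-\varphi(x)+c(\sigma x,y)$.*
* (d) *Let $\nu$ be maximizing and $q\in\operatorname{supp}\nu$. Then $c(q,q)=0$, the function $c(q,\cdot)$ is finite and continuous, and $\delta(q,\cdot)$ is lower semicontinuous and finite somewhere in each cylinder. If $\nu$ is ergodic, then $\delta(q,q')=0$ for all $q'\in\operatorname{supp}\nu$.*

*Proof.* Call the pairs $(z,n)$ in the definition of $c_k(x,y)$ *competitors*. We write them as $z=vy$ with $|v|=n$.

(a) Competitors exist by transitivity. Take $y',r,v'$ as in Lemma 1, with $a=x_0$. For a competitor $vy$, the sum of $\varphi$ over a period of $(vv')^\infty$ is at most $0$. Hence $-S_n\varphi(vy)\ge S_r\varphi(y')-2W_1$, and $c_k$ is finite. The other claims follow from the definition.

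(b) Concatenating competitors gives $c_k(x,z)\le c_k(x,y)+c_k(y,z)+W_k$. Let $k\to\infty$. In particular $-\infty<c(x,x)\le2c(x,x)$.

(c) The first inequality holds for each $c_k$, by replacing $n$ with $n+1$. For the second claim, $\sigma$ maps the competitors for $c_{k+1}(x,y)$ bijectively onto those for $c_k(\sigma x,y)$, and $\operatorname{var}_{k+1}\varphi\le W_k$.

(d) Let $b=c_1(q,\cdot)$. The function $R=b-b\circ\sigma-\varphi$ is continuous and nonnegative. Let $b_N$ be the truncation of $b$ to $[-N,N]$. Then $b_N-b_N\circ\sigma$ has integral zero and is at least $\min(0,\varphi)$. Fatou's lemma gives $\nu(b-b\circ\sigma)\le0$. So $R=0$ on $\operatorname{supp}\nu$.

Let $q'\in\operatorname{supp}\nu$, and suppose that $q'=q$ or that $\nu$ is ergodic. By recurrence or ergodicity, there are $z\in[q]_k\cap\operatorname{supp}\nu$ and $n\ge k$ with $\sigma^nz\in[q']_k$. Thus
$$c_k(q,q')\le-S_n\varphi(z)+W_k=b(\sigma^nz)-b(z)+W_k\le b(q')-b(q)+3W_k.$$
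This proves $c(q,q)=0$ and, by symmetry, $\delta(q,q')=0$.

By (a), $c(q,\cdot)\le W_1$ on $[q]_1$. By (c) and transitivity it is finite everywhere, and by (a) it is continuous. The function $c(\cdot,q)$ is a supremum of locally constant functions. By (c) it is finite at all iterated preimages of $q$, which are dense. ∎

## 3. Compactness

Assume (T1). This section is in the spirit of the existence and semicontinuity theorems of [FV, Ve]. We prove the versions we need.

For a bounded Walters function $g$, put
$$h_g(\nu)=h(\nu)+\nu(g),\qquad H_g=\lim_{\beta\to\infty}P(\beta\varphi+g).$$
The limit is nonincreasing, and $|H_g-H|\le\|g\|_\infty$. Since $h_g(\nu)\le P(\beta\varphi+g)-\beta\nu(\varphi)$ for every $\beta\ge1$,
$$\nu_n(\varphi)\to0\quad\Longrightarrow\quad\limsup h_g(\nu_n)\le H_g.\tag{4}$$
A sequence of ergodic measures is *$g$-optimal* if $\nu_n(\varphi)\to0$ and $h_g(\nu_n)\to H_g$.

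**Lemma 3.** *Let $t_n\to\infty$, let $\nu_n$ be ergodic with $\nu_n(\varphi)>-\infty$, and let $U_n$ be Borel sets. If*
$$\liminf\big[h_g(\nu_n)+t_n\nu_n(\varphi)-\nu_n(U_n)\big]\ge H_g,$$
*then $(\nu_n)$ is $g$-optimal and $\nu_n(U_n)\to0$.*

*Proof.* The bracket is at most $P(\varphi+g)+(t_n-1)\nu_n(\varphi)$, so $\nu_n(\varphi)\to0$. It is also at most $h_g(\nu_n)-\nu_n(U_n)$. Apply (4). ∎

There are a finite nonempty set $F\subset S$ and numbers $t\ge2$, $\eta>0$ such that
$$P(t\varphi-1_{[F]})\le H-4\eta.\tag{5}$$
Otherwise, take finite sets $F_n\uparrow S$. Lemma 3 with $t_n=n$ and $U_n=[F_n]$ then produces an escaping $0$-optimal sequence, contrary to (T1). Fix $F,t,\eta$ and put $\kappa=H-2\eta$. Enlarging $F$ preserves (5).

An *excursion* is an admissible word $\gamma=\gamma_0\dots\gamma_n$, $n\ge1$, whose first and last symbols, and no others, lie in $F$. Put $\tau(\gamma)=n$ and $\Phi(\gamma)=\sup_{[\gamma]}S_n\varphi$. By Lemma 2(a), $\Phi^*=\sup_\gamma\Phi(\gamma)$ is finite. Lemma 1 and (5) give $\sum_{\tau(\gamma)=n}e^{t\Phi(\gamma)}\le Ke^{n(H-4\eta)}$. Hence
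$$\sum_\gamma e^{s\Phi(\gamma)+(\eta-\kappa)\tau(\gamma)}<\infty\qquad(s\ge t).\tag{6}$$

**Lemma 4.** *Let $\nu_n$ be ergodic, with $\inf_n\nu_n[F]>0$ and $\inf_n\nu_n(\varphi)>-\infty$. There are an invariant measure $\nu$ with $\nu(\varphi)>-\infty$ and a number $\lambda\in(0,1]$ such that, along a subsequence:*

* (i) *$\liminf\nu_n(C)\ge\lambda\nu(C)$ for every cylinder $C$;*
* (ii) *for every $s\ge t$ and every Walters $g$ with $\|g\|_\infty\le\eta$,*
$$\limsup\big[h_g(\nu_n)+s\nu_n(\varphi)-\kappa\big]\le\lambda\big[h_g(\nu)+s\nu(\varphi)-\kappa\big].$$

*Proof.* Let $Y$ be the set of points of $[F]$ that return to $[F]$ infinitely often, and let $T$ be the first return map. Then $(Y,T)$ is a Markov shift whose symbols are the excursions. We regard $\tau$ and $\Phi$ as functions of the first excursion. Let $\bar\nu_n$ be the normalized restriction of $\nu_n$ to $Y$.

By Kac's formula, $\bar\nu_n(\tau)=1/\nu_n[F]$ and $\bar\nu_n(\Phi)\ge\nu_n(\varphi)/\nu_n[F]$. So the positive function $\tau+\Phi^*-\Phi$ has bounded integrals. By (6), each of its sublevel sets contains finitely many excursions. The stationary measures $\bar\nu_n$ are therefore tight.

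Pass to a subsequence with $\bar\nu_n\to\bar\nu$ weakly and $\bar\nu_n(\tau)\to\tau_\infty$. By Fatou's lemma, $\tau$ and $\Phi$ are $\bar\nu$-integrable and $\bar\nu(\tau)\le\tau_\infty$. Define
$$\nu=\frac1{\bar\nu(\tau)}\sum_{j\ge0}\sigma^j_*(\bar\nu|_{\{\tau>j\}}),\qquad\lambda=\frac{\bar\nu(\tau)}{\tau_\infty}.$$
Then $\nu$ is invariant, induces $\bar\nu$, and has $\nu(\varphi)>-\infty$. Claim (i) follows because $\sum_{j<\tau}1_C\circ\sigma^j$ is continuous and nonnegative on $Y$.

For (ii), let $\Psi=S_\tau(s\varphi+g)-\kappa\tau$. By the formulas of Kac and Abramov, it suffices to show
$$\limsup\big[h(\bar\nu_n)+\bar\nu_n(\Psi)\big]\le h(\bar\nu)+\bar\nu(\Psi).\tag{7}$$
For a cylinder $B$ of $Y$ of length $N$, let $\Psi_B=\sup_B\sum_{i<N}\Psi\circ T^i$. This Birkhoff sum varies by at most $W_1(s\varphi+g)$ on $B$. By (6), $\sum_Be^{\Psi_B}<\infty$. Put
$$E_N(\rho)=\frac1N\sum_B\rho(B)\big(\Psi_B-\log\rho(B)\big).$$
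The term indexed by $B$ is at most $e^{\Psi_B}$, which has two consequences.

First, if $\rho$ is $T$-invariant and $\Psi\in L^1(\rho)$, the partition into excursions has finite entropy. So $E_N(\rho)\ge h(\rho)+\rho(\Psi)$, with equality in the limit $N\to\infty$. Second, Fatou's lemma gives $\limsup_nE_N(\bar\nu_n)\le E_N(\bar\nu)$. Letting $N\to\infty$ proves (7). ∎

Let $\mathcal G_g$ be the set of maximizing measures with $h_g(\nu)=H_g$, and let $G_g$ be the union of their supports.

**Proposition 5.** *Let $g$ be Walters with $\|g\|_\infty\le\eta$.*

* (a) *For $\beta\ge t$, the function $\beta\varphi+g$ has an equilibrium state.*
* (b) *Every $g$-optimal sequence has a subsequence converging on all cylinders to a member of $\mathcal G_g$. The set $\mathcal G_g$ is nonempty and consists of the maximizing measures with the largest value of $h_g$. In particular $G_0=G$.*
* (c) *For each $k$ there are $s\ge1$ and a finite union $U=\bigcup_i[q_i]_k$, with all $q_i\in G_g$, such that $P(s\varphi+g-1_U)<H_g$.*

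*Proof.* Note that $H_g\ge H-\eta>\kappa$. By (5), any sequence with $\liminf[h_g(\nu_n)+t\nu_n(\varphi)]\ge H_g$ satisfies $\liminf\nu_n[F]\ge2\eta$. This applies to the sequences in (a) and (b).

(a) Choose ergodic $\nu_n$ with $h_g(\nu_n)+\beta\nu_n(\varphi)\to P(\beta\varphi+g)$. The left side is at most $P(\varphi+g)+(\beta-1)\nu_n(\varphi)$, so $\nu_n(\varphi)$ is bounded. Lemma 4 gives
$$0<P(\beta\varphi+g)-\kappa\le\lambda\big[h_g(\nu)+\beta\nu(\varphi)-\kappa\big].$$
Since $\lambda\le1$, the measure $\nu$ is an equilibrium state.

(b) For a $g$-optimal sequence, Lemma 4 gives
$$0<H_g-\kappa\le\lambda\big[h_g(\nu)+s\nu(\varphi)-\kappa\big]\qquad\text{for all }s\ge t.$$
Here $h_g(\nu)$ is finite, because $\nu(\varphi)>-\infty$ and $P(f)<\infty$. Letting $s\to\infty$ shows that $\nu(\varphi)=0$. Then $h_g(\nu)\le H_g$ by (4), which forces $\lambda=1$ and $h_g(\nu)=H_g$. All the measures are probabilities, so Lemma 4(i) with $\lambda=1$ gives convergence on cylinders.

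By Lemma 3, $g$-optimal sequences exist. The remaining claims follow from (4).

(c) Let $U_n$ be finite unions of $k$-cylinders meeting $G_g$, increasing to the union of all such cylinders. If the claim fails, then $P(n\varphi+g-1_{U_n})\ge H_g$ for all $n$. Lemma 3 gives a $g$-optimal sequence with $\nu_n(U_n)\to0$. By (b), some $\nu\in\mathcal G_g$ then vanishes on every $k$-cylinder meeting $G_g$. This is impossible, since $\operatorname{supp}\nu\subset G_g$. ∎

## 4. The main estimate

**Proposition 6.** *Assume (T1). Let $g$ and $g_\beta$ be bounded Walters functions with*
$$\|g\|_\infty<\eta,\qquad\|g_\beta-g\|_\infty\to0,\qquad W_1(g_\beta)=o(\beta).$$
*Let $\tilde\mu_\beta$ be the equilibrium state of $\psi_\beta=\beta\varphi+g_\beta$. Fix $p\in G_g$ and a cylinder $C$, and put $J=\inf_C\delta(p,\cdot)$ and $D_g=\sup_{G_g}\delta(p,\cdot)$. Then*
$$-J-D_g\le\liminf\tfrac1\beta\log\tilde\mu_\beta(C)\le\limsup\tfrac1\beta\log\tilde\mu_\beta(C)\le-J+2D_g.$$

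*Proof.* The measure $\tilde\mu_\beta$ exists for large $\beta$ by Proposition 5(a). Let $P_\beta=P(\psi_\beta)$, and let $u_\beta$ be given by the structure theorem. Then $P_\beta\to H_g$ and $W_k(\psi_\beta)\le\beta W_k+o(\beta)$.

Apply (3) to a fixed competitor for $c_k(x,y)$, let $\beta\to\infty$, and take the infimum over competitors. This gives
$$\limsup_{\beta\to\infty}\frac1\beta\Big(\sup_{[x]_k}u_\beta-u_\beta(y)\Big)\le c_k(x,y)+W_k.\tag{8}$$
From now on, $k$ is at least the length of $C$.

*Lower bound.* Take a sequence of values of $\beta$ realizing the lower limit. By Lemma 3, the measures $\tilde\mu_\beta$ form a $g$-optimal sequence. By Proposition 5(b), we may assume that they converge to some $\nu\in\mathcal G_g$. Fix $q\in\operatorname{supp}\nu$. Then $\tilde\mu_\beta([q]_k)$ has a positive limit for every $k$.

Let $x\in C$ and $\varepsilon>0$. Choose competitors $vx$ for $c_k(q,x)$ and $v'q$ for $c_k(x,q)$, each within $\varepsilon$ of the infimum. Put $z=vv'q$ and $n=|v|+|v'|$. Then
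$$z\in[q]_k,\qquad[z]_{n+k}\subset\sigma^{-|v|}C,\qquad-S_n\varphi(z)\le\delta(q,x)+2\varepsilon+W_k.$$
By invariance, (2), and $|u_\beta(z)-u_\beta(q)|\le W_k(\psi_\beta)$,
$$\liminf\tfrac1\beta\log\tilde\mu_\beta(C)\ge-\delta(q,x)-2\varepsilon-5W_k.$$
Let $\varepsilon\to0$ and $k\to\infty$. Then use $\delta(q,x)\le D_g+\delta(p,x)$ and optimize over $x\in C$.

*Upper bound.* Take $U=\bigcup_i[q_i]_k$ and $s$ from Proposition 5(c), with the cylinders distinct. Write $P(s\varphi+g-1_U)=H_g-2\zeta$, where $\zeta>0$.

Let $Z_n$ be the set of $z\in U$ such that

* the first return of $z$ to $U$ occurs at time $n$;
* $\sigma^nz$ is one of the points $q_l$;
* $\sigma^jz\in C$ for some $0\le j<n$.

The first and third conditions depend only on $[z]_{n+k}$. Kac's formula therefore gives
$$\tilde\mu_\beta(C)\le\sum_{n\ge1}n\sum_{z\in Z_n}\tilde\mu_\beta([z]_{n+k}).\tag{9}$$

Let $z\in Z_n\cap[q_i]_k$, with $\sigma^nz=q_l$ and $x=\sigma^jz\in C$. By Lemma 2,
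$$c(p,x)\le c(p,q_i)+W_k-S_j\varphi(z),\qquad c(x,p)=-S_{n-j}\varphi(x)+c(q_l,p).$$
Adding these and using $\delta(p,x)\ge J$, we get
$$S_n\varphi(z)\le E_{il}:=-J+c(p,q_i)+c(q_l,p)+W_k.\tag{10}$$
By (2) and (8), uniformly in $n$ and $z$,
$$\log\tilde\mu_\beta([z]_{n+k})\le S_n\psi_\beta(z)-nP_\beta+\beta\big(c(q_i,q_l)+4W_k\big)+o(\beta).\tag{11}$$
For large $\beta$ we have $\beta\ge s$ and $P_\beta-\|g_\beta-g\|_\infty\ge H_g-\zeta$. Since $S_n1_U(z)=1$, (10) gives
$$S_n\psi_\beta(z)-nP_\beta\le(\beta-s)E_{il}+S_n(s\varphi+g-1_U)(z)+1-n(H_g-\zeta).\tag{12}$$
By Lemma 1,
$$\sum_n n\,e^{-n(H_g-\zeta)}\sum_{z\in Z_n}e^{S_n(s\varphi+g-1_U)(z)}\le K\sum_nne^{-n\zeta}<\infty,$$
and this sum does not depend on $\beta$. Substituting (11) and (12) into (9) yields
$$\limsup\tfrac1\beta\log\tilde\mu_\beta(C)\le\max_{i,l}\big(E_{il}+c(q_i,q_l)\big)+4W_k.$$
Since $c(q_i,q_l)\le c(q_i,p)+c(p,q_l)$, the right side is at most $-J+2D_g+5W_k$. Let $k\to\infty$. ∎

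## 5. Proofs of Theorems A and B

Under (T2), a diagonal argument gives a finite set $F$ and $\varepsilon>0$ such that every ergodic $\nu$ satisfies
$$\nu(\varphi)\le-\varepsilon\quad\text{or}\quad\nu[F]\ge\varepsilon.\tag{13}$$
This persists when $F$ is enlarged, so we may use the same $F$ as in (5). It implies $P(t\varphi-t1_{[F]})\le P(\varphi)-(t-1)\varepsilon$, which is less than $-1$ for large $t$. For such $t$, Lemma 1 gives
$$\sum_\gamma e^{t\Phi(\gamma)+\tau(\gamma)}<\infty.\tag{14}$$

**Lemma 7.** *Assume (T2). There is $\beta_0$ such that, for every $M$, some finite $B_M\subset S$ satisfies $\mu_\beta(\Sigma\setminus[B_M])\le e^{-\beta M}$ for all $\beta\ge\beta_0$.*

*Consequently, if $J(C)=-\lim\frac1\beta\log\mu_\beta(C)$ exists for every cylinder, then the full LDP holds with the good rate function $x\mapsto\sup_{C\ni x}J(C)$.*

*Proof.* Use (2) and (8) with $k=1$ and $g_\beta=0$, together with $P(\beta\varphi)\ge0$. They give $K$ and $\beta_0\ge2t$ such that $\mu_\beta[\gamma]\le e^{\beta(\Phi(\gamma)+K)}$ for all excursions $\gamma$ and all $\beta\ge\beta_0$.

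Let $L>0$. By (14), only finitely many excursions have $\Phi\ge-L$. Let $B$ be the set of their symbols. By Kac's formula,
$$\mu_\beta(\Sigma\setminus[B])\le\sum_{\Phi(\gamma)<-L}\tau(\gamma)\mu_\beta[\gamma]\le e^{\beta(K-L/2)}\sum_\gamma\tau(\gamma)e^{t\Phi(\gamma)}.$$
Taking $L$ large proves the first claim.

The set $\{x:x_n\in B_{M+n}\text{ for all }n\ge0\}$ is compact, and its complement has measure at most $2e^{-\beta M}$. So $(\mu_\beta)$ is exponentially tight. Existence of the limits on a base of the topology gives a weak LDP with the stated rate function [DZ, Theorem 4.1.11]. Exponential tightness upgrades it to a full LDP with good rate function [DZ, Lemma 1.2.18]. ∎

**Proof of Theorem A.** Existence follows from Proposition 5 and uniqueness from the structure theorem. Part 1 is Lemma 2 together with Proposition 6 for $g=g_\beta=0$.

Under (U) we have $D=0$, which gives the cylinder LDP. Almost every ergodic component of a dominant measure is dominant. So a unique dominant measure is ergodic, and Lemma 2(d) gives (U). Part 3 follows from Lemma 7 and the lower semicontinuity of $I$. ∎

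**Proof of Theorem B.** Proposition 6 with $g=0$ shows that (U) implies statement 2, with rate function $I$.

Suppose that (U) fails. By Lemma 2(a) and (d),
$$\delta(q,q')\le2W_k\qquad\text{if }q,q'\in G\text{ and }q'\in[q]_k.\tag{15}$$
The union of the supports of the ergodic dominant measures is dense in $G$. By (15) and the triangle inequality, there are ergodic dominant measures $\nu,\nu'$ and points $p\in\operatorname{supp}\nu$, $p'\in\operatorname{supp}\nu'$ with $\delta(p,p')>0$. By lower semicontinuity, some cylinder $C\ni p'$ has $J=\inf_C\delta(p,\cdot)>0$.

Choose $k$ with $W_k<J/12$. Let $U$ and $U'$ be the unions of the $k$-cylinders meeting $\operatorname{supp}\nu$ and $\operatorname{supp}\nu'$, respectively. Both sets are closed, and their indicator functions are Walters.

Let $0<\varepsilon<\eta$ and $g=\varepsilon1_U$. By Proposition 5(b), $\mathcal G_g$ consists of the dominant measures giving full mass to $U$. Thus $p\in G_g\subset G\cap U$. By (15) and Lemma 2(d), $D_g\le2W_k$. Proposition 6 shows that the equilibrium state of $\beta f+\varepsilon1_U$ gives $C$ mass at most $e^{-2\beta J/3}$ for all large $\beta$.

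Now use the lower bound of Proposition 6 in the same way, with base point $p'\in C$. It shows that the equilibrium state of $\beta f+\varepsilon1_{U'}$ gives $C$ mass at least $e^{-\beta J/3}$ for all large $\beta$.

Take $\varepsilon_j\downarrow0$, and then $\beta_j\uparrow\infty$ fast enough for both estimates to hold. Let $g_{\beta_j}$ be $\varepsilon_j1_U$ for even $j$ and $\varepsilon_j1_{U'}$ for odd $j$. Put $g_\beta=0$ for all other $\beta$. This family violates statement 2. ∎

### Comparison with the rate function of [BMP]

Put $V=-c(p,\cdot)$ and $R=V\circ\sigma-V-\varphi$. By Lemma 2(c), $R\ge0$ and $I=R+I\circ\sigma$.

**Proposition 8.** *Assume (T2) and that the maximizing measure is unique. If $x$ contains finitely many distinct symbols, then $I(x)=\sum_{j\ge0}R(\sigma^jx)$. Otherwise $I(x)=\infty$.*

*Proof.* Iterating $I=R+I\circ\sigma$ gives $I\ge\sum_jR\circ\sigma^j$. If $I(x)<\infty$, the orbit of $x$ stays in the compact set $\{I\le I(x)\}$, so $x$ contains finitely many symbols.

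Conversely, suppose that $x$ contains finitely many symbols and that the series converges. The empirical measures of $x$ accumulate on a compactly supported invariant measure with $\nu(R)=0$. This must be the maximizing measure. So for each $k$ there is $n\ge k$ with $\sigma^nx\in[p]_k$, and
$$c_k(x,p)\le-S_n\varphi(x)+W_k\le S_nR(x)+V(x)+2W_k.$$
Letting $k\to\infty$ gives $I(x)\le\sum_jR(\sigma^jx)$. ∎

For $z\in[p]_k$ and any $n\ge1$, Lemma 2 gives $c(p,\sigma^nz)\le W_k-S_n\varphi(z)$. So the constraint $n\ge k$ does not affect $c(p,\cdot)$, and $V$ is the Mañé potential based at $p$. Under the hypotheses of [BMP], every bounded calibrated sub-action equals $V$ up to a constant [BMP, Proposition 11]. Coercivity then makes the series diverge whenever $x$ contains infinitely many symbols. We recover their formula $I=\sum_jR\circ\sigma^j$.

Without BIP that formula is false. Take $S=\{1,2,\dots\}$ with transitions $n\to n+1$ and $n\to1$, and let $f(x)=1-x_0$. Every point on the orbit of $x=(2,3,4,\dots)$ has a single preimage. So the series vanishes at $x$ for every calibrated sub-action, whereas $\inf_{[2]}I=1$.

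## 6. Proof of Theorem C

The use of tame geometry at zero temperature is due to Brémont [Br]. To handle infinitely many excursions, we use the following theorem of van den Dries and Speissegger [DS, Theorems A and B].

*Consider series $\sum_\alpha a_\alpha X_1^{\alpha_1}\cdots X_d^{\alpha_d}$ whose exponents lie in a product of well-ordered subsets of $[0,\infty)$, and which converge absolutely at a point with all coordinates greater than $1$. Let $\mathbb R_{\mathrm{an}^*}$ be the ordered real field expanded by the functions these series define on $[0,1]^d$. This structure is o-minimal. Each definable function on an interval $(0,\varepsilon)$ equals, near $0$, a real power of $X$ times a convergent series with well-ordered exponents.*

In particular, a positive definable function is asymptotic to $AX^J$ as $X\downarrow0$, for some $A>0$ and $J\in\mathbb R$.

*Reduction to two coordinates.* If $f$ depends on $r+1$ coordinates, recode $\Sigma$ by blocks of length $r$. Condition (T2) is preserved. Indeed, by (13) and Lemma 4(i), an ergodic sequence with $\nu_n(\varphi)\to0$ cannot tend to zero on all $r$-cylinders.

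Cylinders of length less than $r$ are countable unions of $r$-cylinders. By Lemma 7, all but finitely many of these have total mass at most $re^{-\beta M}$, with $M$ as large as we like. So the asymptotics for the recoded shift imply those for $\Sigma$. We may therefore assume $f(x)=f(x_0,x_1)$, so that $W_1=0$.

*A finite system of equations.* Fix an admissible word $w=w_0\dots w_n$, and enlarge $F$ to contain its symbols. The function $u$ associated with $\beta\varphi$ depends only on $x_0$. Put
$$a_i=e^{u(i)},\qquad b_i=\mu_\beta[i]/a_i,\qquad y=e^{-P(\beta\varphi)}\in(0,1].$$
Formula (1) gives
$$\mu_\beta[w]=a_{w_0}b_{w_n}\,y^n\exp\Big(\beta\sum_{j<n}\varphi(w_j,w_{j+1})\Big),\tag{16}$$
and likewise for every other admissible word. For $i,j\in F$, sum over the excursions from $i$ to $j$ to define
$$M_{ij}=\sum_\gamma e^{\beta\Phi(\gamma)}y^{\tau(\gamma)},\qquad M'_{ij}=\sum_\gamma\tau(\gamma)e^{\beta\Phi(\gamma)}y^{\tau(\gamma)}.$$
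View $a=(a_i)_{i\in F}$ as a row vector and $b=(b_i)_{i\in F}$ as a column vector. Recurrence, invariance of the induced measure, and Kac's formula give, respectively,
$$Mb=b,\qquad aM=a,\qquad aM'b=1.\tag{17}$$
The matrix $M$ is irreducible, and its nonzero entries increase strictly with $y$. By the Perron–Frobenius theorem, (17) and the positivity of $a,b$ determine $y$ and all products $a_ib_j$ uniquely from $\beta$.

*Definability.* Take $t$ as in (14). For $\beta\ge t+1$, put $X=e^{t+1-\beta}$ and $\alpha(\gamma)=\Phi^*-\Phi(\gamma)\ge0$. Then
$$M_{ij}=e^{\beta\Phi^*}\sum_\gamma e^{-(t+1)\alpha(\gamma)}X^{\alpha(\gamma)}y^{\tau(\gamma)},$$
and similarly for $M'_{ij}$. By (14), both series converge at $X=y=2$, and only finitely many $\alpha(\gamma)$ lie below any given bound. Real powers of $X$ are definable. Hence the entries of $M$ and $M'$ are definable functions of $(X,y)\in(0,1]^2$.

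By (16) and (17), $\mu_\beta[w]$ is a positive definable function of $X$. The asymptotic formula follows, with $J\ge0$ because $\mu_\beta[w]\le1$. Lemma 7 gives the full LDP. ∎

## 7. Proof of Theorem D

### 7.1 Two maximizing fixed points

Take the full shift on $\{+,-\}\times\{0,1\}$. Call the first component of a symbol its *colour*, and call the symbol *marked* if its second component is $1$. Position $i$ is a *break* of $x$ if $x_i$ is marked or if $x_i$ and $x_{i+1}$ have different colours. Let $\ell(x)\in\{1,2,\dots,\infty\}$ be one plus the position of the first break.

Let $\theta_n=1$ for $n\equiv0,1\pmod4$ and $\theta_n=-1$ otherwise. Put $\varepsilon_-(n)=2^{-n^2}$ if $\theta_n=1$, and $\varepsilon_+(n)=2^{-n^2}$ if $\theta_n=-1$. All other values of $\varepsilon_\pm$, including $\varepsilon_\pm(\infty)$, are zero. Writing $s$ for the colour of $x_1$, define
$$f(x)=\begin{cases}0&\text{if }x_0=(s,0),\\-1-\varepsilon_s(\ell(\sigma x))&\text{if }x_0=(s,1),\\-3-\varepsilon_s(\ell(\sigma x))&\text{if }x_0\text{ has colour }-s.\end{cases}$$
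For $k\ge2$ we have $\operatorname{var}_kf\le2^{-(k-1)^2}$, so $f$ is Lipschitz for each of the usual metrics. Its only ergodic maximizing measures are the point masses at $(\pm,0)^\infty$. Also $P=P(\beta f)>0$, since otherwise both would be equilibrium states.

*The eigenfunction.* Put $z=e^{-\beta}$. The eigenfunction $h_\beta=\lim_ne^{-nP}L_{\beta f}^n1$ depends only on the colour $s$ of $x_0$ and on $n=\ell(x)$, because $L_{\beta f}$ preserves this property. Denote its values by $w_s(n)$. Put $r_s=w_s(1)$ and $Q_s=zr_s+2z^3r_{-s}$. The eigenvalue equation is
$$e^Pw_s(n)=w_s(n+1)+e^{-\beta\varepsilon_s(n)}Q_s.$$
Since $h_\beta$ is bounded and $P>0$,
$$\frac{w_s(n)}{Q_s}=\sum_{j\ge1}e^{-jP-\beta\varepsilon_s(n+j-1)}=\frac1{e^P-1}+O(\beta),\tag{18}$$
uniformly in $n$. Let $Z_s=r_s/Q_s$ and $d_s=1/Z_s-z$. Then
$$d_s=2z^3\,r_{-s}/r_s>0,\qquad d_+d_-=4z^6.\tag{19}$$
So $\min(d_+,d_-)\le2z^3$, and the corresponding $Z_s$ is asymptotic to $1/z$. By (18), as $\beta\to\infty$,
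$$Z_\pm\sim1/z,\qquad P\sim z,\qquad w_s(n)\sim r_s\ \text{uniformly in }n.$$

*Oscillation.* At $\beta=\beta_N=2^{N^2+N}$,
$$Z_+-Z_-=\sum_{n\ge1}\theta_ne^{-nP}\big(1-e^{-\beta2^{-n^2}}\big)=\sum_{n\le N}\theta_n+o(1),$$
because the error is at most $N^2P+Ne^{-2^N}+2^{-N}$. The last sum equals $1$ for $N\equiv1\pmod4$ and $-1$ for $N\equiv3\pmod4$.

Along $N\equiv1$ we get $d_--d_+=(Z_+-Z_-)/(Z_+Z_-)\sim z^2$. By (19), $d_-\sim z^2$ and $r_+/r_-\sim e^\beta/2$. Along $N\equiv3$, symmetrically, $r_-/r_+\sim e^\beta/2$. So $\frac1\beta\log h_\beta$ does not converge, under any normalization.

*The measures.* Let $\Sigma_s$ be the set where $x_0$ has colour $s$. By (1),
$$\mu_\beta(\Sigma_{-s}\cap\sigma^{-1}\Sigma_s)=2z^3e^{-P}\int_{\Sigma_s}e^{-\beta\varepsilon_s(\ell(y))}\frac{r_{-s}}{w_s(\ell(y))}\,d\mu_\beta(y).$$
By invariance, the left side is the same for $s=+$ and $s=-$. Since $0\le\varepsilon_s\le\frac12$, it follows that
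$$\mu_\beta(\Sigma_s)\le(1+o(1))\,e^{\beta/2}(r_s/r_{-s})^2.$$
Thus $\mu_\beta(\Sigma_-)\le e^{-\beta}$ for large $N\equiv1$, while $\mu_\beta(\Sigma_-)\to1$ along $N\equiv3$. The set $\Sigma_-$ is a union of two cylinders. For at least one of them, $\frac1\beta\log\mu_\beta(C)$ has no limit. ∎

### 7.2 The renewal shift

Let $S=\{1,2,\dots\}$, with transitions $1\to n$ for all $n$ and $n\to n-1$ for $n\ge2$. This shift is mixing, and it has exactly one first-return loop at $1$ of each length.

Given $\mathbf a=(a_n)_{n\ge2}$ with $a_n\in\{2,3\}$, let $f=-a_n$ on $[1\,n]$ for $n\ge2$, and $f=0$ elsewhere. Every orbit visits $[1]$ infinitely often. Hence the point mass at $1^\infty$ is the only maximizing measure.

For $\beta>0$, let $P>0$ be the unique number for which
$$\pi_1=e^{-P},\qquad\pi_n=e^{-\beta a_n-nP}\quad(n\ge2)$$
is a probability vector. By Abramov's formula and Jensen's inequality, $P=P(\beta f)$, and the equilibrium state is obtained by choosing successive loops independently with law $\pi$. Therefore
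$$\mu_\beta[2]=\frac{1-\pi_1}{\sum_nn\pi_n}.$$
For fixed $\beta$, the number $P$ is bounded away from $0$ uniformly in $\mathbf a$. By dominated convergence, $P$ and $\mu_\beta[2]$ are continuous in $\mathbf a$ for the product topology.

Suppose that $a_n=a$ for all large $n$, and put $\xi=1-e^{-P}$. Then
$$\xi=e^{-a\beta}(1-\xi)^2/\xi+O(e^{-2\beta}).$$
Since $a/2<2$, this gives $\xi\sim e^{-a\beta/2}$ and then $\sum_nn\pi_n\to2$. Hence $\frac1\beta\log\mu_\beta[2]\to-a/2$, which is $-1$ or $-3/2$.

It follows that, for each $N$, the sets
$$\{\mathbf a:\tfrac1\beta\log\mu_\beta[2]>-1.1\text{ for some }\beta>N\},\qquad\{\mathbf a:\tfrac1\beta\log\mu_\beta[2]<-1.4\text{ for some }\beta>N\}$$
are open and dense. By Baire's theorem, some $\mathbf a$ belongs to all of them. For this $\mathbf a$, $\frac1\beta\log\mu_\beta[2]$ has no limit. ∎
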